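# The 2/π Bound for Halfspaces with Small Influences via the Zero Bias Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture going back to Benjamini, Kalai and Schramm states that every halfspace on the discrete cube has Fourier weight at least $2/\pi$ on levels zero and one. We prove this sharp bound, with no error term, for all halfspaces whose influences lie below an absolute constant. For arbitrary halfspaces we prove the bound $3/5$, improving the previous value $0.551$. A second order zero bias identity shows that the standard linear estimate can fall below its Gaussian value only for nearly arithmetic weights, and for such weights the breaking of ties more than repays the loss. The conjecture remains open for halfspaces with a large influence.

*Keywords:* linear threshold function, Chow parameters, Stein's method, zero bias coupling, Khintchine inequality.

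*2020 Math Subject Classification:* 60E15, 60F05, 06E30

## 1. Introduction

Let $\mathbf a=(a_1,\ldots,a_d)$ be uniform on $\{-1,1\}^d$, and consider the halfspace, or linear threshold function,
$$f(\mathbf a)=\operatorname{sgn}(x_0+x_1a_1+\cdots+x_da_d). \tag{1.1}$$
Whichever sign is assigned to zero, a small change in $x_0$ lets us assume that the affine form never vanishes on the cube. The Fourier weight of $f$ on levels zero and one is
$$W^{\le1}[f]=(Ef)^2+\sum_{i=1}^d\big(E[a_if]\big)^2 .$$
The number $|E[a_if]|$ is the influence of coordinate $i$, that is, the probability that flipping $a_i$ changes $f$. For the majority function, $W^{\le1}$ tends to $2/\pi$ as $d\to\infty$. It is conjectured that
$$W^{\le1}[f]\ge \frac2\pi\quad\text{for every halfspace } f; \tag{1.2}$$
see [2, Remark 3.7] and [14, Conjecture 5.3].

In [10], Gotsman and Linial obtain the lower bound $1/2$ from the sharp Khintchine inequality [17]. De, Diakonikolas and Servedio [3] raise it by a small absolute constant. The best bound we know of is $0.55100929$, due to Fang and Wang [5]. When all weights are small, normal approximation gives $2/\pi$ minus an error term. Inequality (1.2) has not been known even in that regime, where it is asymptotically tight.

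Our approach comes from one-bit compressed sensing. Building on [1], Goldstein and Wei [9] split the vector $E[\mathbf a\operatorname{sgn}\langle\mathbf a,\mathbf x\rangle]$ into a component of length $\lambda$ along $\mathbf x$ and an orthogonal discrepancy of length $\alpha$. They control both through the zero bias coupling and the Stein equation for the absolute value. In their setting $\alpha$ is an error, to be bounded from above. We carry their computation of $\lambda$ to second order, and show that $\alpha$ must be large whenever $\lambda$ is too small.

Vectors are written in bold, $\mathbf e_i$ are the coordinate vectors, $g$ is a standard normal variable, and
$$c=E|g|=\sqrt{2/\pi}.$$
We write $y_+$ and $y_-$ for positive and negative parts, and $E[X;A]$ for $E[X\mathbf 1_A]$.

### 1.1 Chow vector and main results

**Definition 1.1** (Chow vector). Call $\mathbf x\in\mathbb R^d$ *tie-free* if $\langle\mathbf a,\mathbf x\rangle$ never vanishes on the cube. Its Chow vector is then
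$$\mathbf v_{\mathbf x}=E[\mathbf a\operatorname{sgn}\langle\mathbf a,\mathbf x\rangle].$$
For any $\mathbf x\in\mathbb R^d$ let $\lambda(\mathbf x)=E|\langle\mathbf a,\mathbf x\rangle|$.

Multiplying $x_0$ in (1.1) by an additional random sign shows that $W^{\le1}[f]$ is the squared length of the Chow vector of $(x_0,\ldots,x_d)$. For a tie-free unit vector we have $\langle\mathbf v_{\mathbf x},\mathbf x\rangle=\lambda(\mathbf x)$, so
$$\|\mathbf v_{\mathbf x}\|_2^2=\lambda(\mathbf x)^2+\alpha^2\quad\text{where}\quad \alpha=\|\mathbf v_{\mathbf x}-\lambda(\mathbf x)\mathbf x\|_2. \tag{1.3}$$

**Theorem 1.2.** *There are absolute constants $\epsilon_0,c_0>0$ such that, in every dimension, each tie-free unit vector $\mathbf x$ with $\|\mathbf x\|_\infty\le\epsilon_0$ satisfies*
$$\|\mathbf v_{\mathbf x}\|_2^2\ge\frac2\pi+c_0\|\mathbf x\|_4^4 .$$

**Theorem 1.3.** *Every halfspace satisfies $W^{\le1}[f]>3/5$.*

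Majority on an odd number $d$ of variables has weight $\frac2\pi(1+\frac1{2d}+O(d^{-2}))$, so the second term in Theorem 1.2 has the optimal order. The two theorems do not prove (1.2) in full, since for halfspaces with a large weight the gap between $0.6$ and $2/\pi=0.6366\ldots$ remains. The proof of Theorem 1.2 uses compactness and gives no numerical value for $\epsilon_0$.

**Remark 1.4.** The following informal picture, not used in the proofs, shows why both terms in (1.3) are needed. Let $d$ be even and let $\mathbf x$ be a tiny generic perturbation of $(1,\ldots,1)/\sqrt d$. Then $\lambda(\mathbf x)^2\approx\frac2\pi(1-\frac1{2d})$, so no Khintchine inequality alone can give (1.2). The event $\sum a_i=0$ has probability about $c/\sqrt d$, and on it the sign is decided by a second halfspace. If that halfspace has level one weight $w$, then $\alpha^2\approx\frac2\pi\cdot\frac wd$. The loss is repaid when $w>1/2$, so the threshold is exactly the Gotsman–Linial constant.

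Theorem 1.2 has the following consequence, which makes no assumption on the weights or the threshold.

**Corollary 1.5.** *There is an absolute constant $\epsilon_1>0$ such that $W^{\le1}[f]>2/\pi$ for every halfspace whose influences are all at most $\epsilon_1$.*

*Proof.* Otherwise there is a sequence of halfspaces (1.1) with $W^{\le1}[f]\le2/\pi$ whose largest influence tends to zero. In particular $|Ef|\le c$. Normalize so that $x_i\ge0$ for $i\ge1$ and $\sum_{i\ge1}x_i^2=1$.

We first check that $\max_{i\ge1}x_i\to0$; a quantitative form of this step is in [13]. Suppose the maximum is at least $\eta>0$ along a subsequence. Fix $0<\epsilon<\eta$, and set
$$M=\{i\ge1:x_i\ge\epsilon\},\qquad R=x_0+\sum_{i\ge 1,\ i\notin M}x_ia_i .$$
Given the signs outside $M$, the function $f$ is nonconstant if $|R|<\eta$, and it equals $\operatorname{sgn}R$ whenever it is constant. It is nonconstant with probability at most $2^{|M|}\sum_{i\in M}|E[a_if]|$, which tends to zero since $|M|\le\epsilon^{-2}$.

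Hence $P(|R|<\eta)\to0$, while $P(R\ge\eta)$ and $P(R\le-\eta)$ eventually exceed $0.1$. Thus $\operatorname{Var}R\in[\eta^2/10,1]$, and the Berry–Esseen theorem puts $R$ within Kolmogorov distance $O(\epsilon/\eta)$ of a normal variable of variance at most one. For small $\epsilon$, the interval $(-\eta,\eta)$ lies between the $5\%$ and $95\%$ quantiles of this normal variable, and so has normal mass at least $\eta/5$. This is a contradiction when $\epsilon/\eta^2$ is small.

As $|Ef|\le c$, we may assume that $x_0$ tends to a finite limit $t$. By the Cauchy–Schwarz inequality and the central limit theorem,
$$\liminf W^{\le1}[f]\ge P(|g|<|t|)^2+c^2e^{-t^2}.$$
Differentiation shows that the right side is strictly increasing in $|t|$, so $t=0$. Theorem 1.2 now applies to the normalization of $(x_0,\ldots,x_d)$ and gives a contradiction. $\square$

**Remark 1.6.** For a unit vector, the bound of [9] on $|\lambda(\mathbf x)-c|$ has order $\|\mathbf x\|_3^3$. Yu [19] uses the same coupling to obtain the order $\|\mathbf x\|_\infty^2$, and Haagerup's inequality [11] gives $\lambda(\mathbf x)\ge c-O(\|\mathbf x\|_4^4)$. Theorem 1.2 reverses the sign of this error term for $\|\mathbf v_{\mathbf x}\|_2$.

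The idea of exploiting $\alpha$ near the direction $(1,1,0,\ldots,0)$ is due to [3]. It is developed in [5], which also contains conditioning bounds closely related to the cases $m=2,4$ of Lemma 4.1 below. Here it must be carried out near infinitely many lattice directions.

Section 2 develops the second order bounds on $\lambda$. Theorems 1.2 and 1.3 are proved in Sections 3 and 4. Results quoted from the literature are stated in Appendix A, and two elementary inequalities are proved in Appendix B.

## 2. Second order bounds via Stein's method

Let $\mathbf x$ be a unit vector, $Y=\langle\mathbf a,\mathbf x\rangle$ and $Y^{(i)}=Y-x_ia_i$. A superscript $(i)$ will always mean that the $i$th summand is removed. The zero bias distribution [8] of $Y$ is characterized by $E[Yh(Y)]=E[h'(Y^*)]$ for Lipschitz $h$. It is realized by
$$Y^*=Y^{(I)}+x_Ia^*,\qquad P(I=i)=x_i^2, \tag{2.1}$$
where $a^*$ is uniform on $[-1,1]$, and $I$, $a^*$ and $\mathbf a$ are independent.

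**Theorem 2.1.** *For every unit vector $\mathbf x$, with an absolute implied constant,*
$$\lambda(\mathbf x)=c+\frac12\sum_{i=1}^d|x_i|\,E\big(x_i^2-(Y^{(i)})^2\big)_+-\Big(\frac c4+O(\|\mathbf x\|_\infty)\Big)\|\mathbf x\|_4^4 .$$

*Proof.* As in [9], let $h$ be the bounded solution of $h'(y)-yh(y)=|y|-c$. It is odd, and for $y\ge0$
$$h(y)=-1+c\int_0^\infty e^{-ty-t^2/2}\,dt .$$
Thus $h'$ is continuous and even, and $h''(0+)=1$. In the sense of distributions,
$$h'''=2\delta_0-r\quad\text{where}\quad r(y)=c\int_0^\infty t^3e^{-t|y|-t^2/2}\,dt .$$
By (2.1),
$$\lambda(\mathbf x)-c=E[h'(Y)-h'(Y^*)]=\sum_ix_i^2\,E\big[h'(Y^{(i)}+x_ia_i)-h'(Y^{(i)}+x_ia^*)\big].$$
For $b>0$, two integrations by parts give
$$E[h'(y+ba_1)-h'(y+ba^*)]=\frac1{4b}\int\big(b^2-(s-y)^2\big)_+\,h'''(ds).$$
The atom of $h'''$ produces the sum in the statement. Since $r$ is Lipschitz, the remaining part is $-\frac13\sum_ix_i^4\,(Er(Y)+O(|x_i|))$. Lemma A.1 gives $Er(Y)=Er(g)+O(\|\mathbf x\|_\infty)$, and
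$$Er(g)=c^2\int_0^\infty\!\!\int_0^\infty t^3e^{-(t+y)^2/2}\,dt\,dy=\frac{c^2}4\int_0^\infty s^4e^{-s^2/2}\,ds=\frac{3c}4. \qquad\square$$

The sum in Theorem 2.1 has nonnegative terms, and its $i$th term depends on the law of $Y^{(i)}$ only within distance $|x_i|$ of the origin. We now evaluate it. In the rest of this section and in Section 3, $\mathbf x$ runs through a sequence of unit vectors, of varying dimension, with $\|\mathbf x\|_\infty\to0$. The index is suppressed, limits are taken along the sequence, and implied constants may depend on the sequence. We put $\beta=\|\mathbf x\|_4^4$, so that $\beta\to0$.

### 2.1 The period of a sequence

Let $D(t)=\operatorname{dist}(t\mathbf x,\mathbb Z^d)$, an even and subadditive function. Its use in bounding characteristic functions is familiar from Littlewood–Offord theory [6, 16].

**Lemma 2.2.** *We have $D(t)\ge\frac12|t|(1-\beta t^2)$. For every interval $J$ of length at most $\frac12\beta^{-1/2}$, the integral $\int_Je^{-D(t)^2}dt$ is bounded by an absolute constant.*

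*Proof.* For real $y$ one has $\operatorname{dist}(y,\mathbb Z)\ge\frac12|y|(1-y^2)$. By the Cauchy–Schwarz inequality, $D(t)\ge\sum_i|x_i|\operatorname{dist}(tx_i,\mathbb Z)$, and the first claim follows. If $t_0$ minimizes $D$ on the closure of $J$, then for $t\in J$
$$2D(t)\ge D(t-t_0)\ge\tfrac38|t-t_0|,$$
which gives the second claim. $\square$

Let $G$ be the set of finite limits of $t\sqrt\beta$, over all real sequences $t$ with $D(t)=O(1)$. By subadditivity $G$ is a subgroup of $\mathbb R$, and by Lemma 2.2 its nonzero elements have absolute value at least one. So either $G=\omega\mathbb Z$ with $\omega\ge1$, or $G=\{0\}$, in which case we set $\omega=\infty$.

**Definition 2.3** (Stable sequence). The sequence is *stable with period $\omega$* if no subsequence has a larger group $G$.

Passing to a subsequence can only enlarge $G$. Once $\omega$ is finite, each strict enlargement at least halves it. Hence every sequence has a stable subsequence.

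**Lemma 2.4.** *If $\mathbf y\in\mathbb C^d$ and $\|\mathbf y-\pi t\mathbf x\|_2\le C$, then*
$$\Big|\prod_l\cos y_l\Big|\le C'e^{-3D(t)^2/2}, \tag{2.2}$$
*where $C'$ depends only on $C$. The same holds with any one factor omitted. For a stable sequence and any fixed $K<\omega$,*
$$\lim_{M\to\infty}\limsup\int_{M\le|t|\le K/\sqrt\beta}e^{-3D(t)^2/2}\,dt=0. \tag{2.3}$$

*Proof.* For real $p$ and $q$,
$$|\cos(\pi p+\mathrm iq)|^2=1-\sin^2\pi p+\sinh^2q\le\exp\big(-4\operatorname{dist}(p,\mathbb Z)^2+\sinh^2q\big).$$
So the product is at most a constant times $\exp(-2(D(t)-C)_+^2)$, which gives (2.2). Omitting a coordinate lowers the squared distance to the lattice by at most $1/4$.

For (2.3), we have $D(t)\ge\frac38|t|$ when $|t|\sqrt\beta\le\frac12$. On the range $\frac12\le|t|\sqrt\beta\le K$ the minimum of $D$ tends to infinity, by stability. By Lemma 2.2 the integral over that range therefore tends to zero. $\square$

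**Proposition 2.5.** *For a stable sequence with $\omega=\infty$,*
$$\lambda(\mathbf x)\ge c+\Big(\frac c{24}+o(1)\Big)\beta .$$

*Proof.* The Fourier transform $\psi$ of $(1-s^2)_+$ satisfies $\psi(0)=4/3$ and $|\psi(\xi)|\le C/(1+\xi^2)$. For indices with $x_i^2\ge\beta/8$, inversion gives
$$E\big(x_i^2-(Y^{(i)})^2\big)_+=\frac{|x_i|^3}2\int\psi(\pi x_it)\prod_{l\ne i}\cos(\pi tx_l)\,dt .$$
Cut the range $|t|\ge K/\sqrt\beta$ into intervals of length $\frac12\beta^{-1/2}$. By (2.2) and Lemma 2.2, this range contributes $O(1/K)$ to the integral. On bounded ranges the integrand tends to $\frac43e^{-\pi^2t^2/2}$, and (2.3) handles the range in between.

So the integral tends to $4c/3$, uniformly over these indices. The other indices have $\sum x_i^4\le\beta/8$. Theorem 2.1 now gives the claim, because $\frac13\cdot\frac78-\frac14=\frac1{24}$. $\square$

### 2.2 Finite period

Let the sequence be stable with $\omega<\infty$. Choose $(\tau,\mathbf k)$ to minimize $\|\tau\mathbf x-\mathbf k\|_2$, subject to $|\tau\sqrt\beta-\omega|\le1/4$ and to $\mathbf k\in\mathbb Z^d$ having even coordinate sum. Every point of $\mathbb Z^d$ is within distance one of such a vector, so the minimum is $O(1)$. By stability $\tau\sqrt\beta\to\omega$, and so $\tau$ is eventually interior to its range. Varying $\tau$, and comparing $\mathbf k$ with $\mathbf k\pm\mathbf e_i\pm\mathbf e_j$, we obtain
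$$\tau\mathbf x=\mathbf k+\boldsymbol\delta,\qquad\|\boldsymbol\delta\|_2=O(1),\qquad\boldsymbol\delta\perp\mathbf x,\qquad|\delta_i|+|\delta_j|\le1\ \ (i\ne j). \tag{2.4}$$

Let $N=\langle\mathbf a,\mathbf k\rangle$, which is an even integer. Call a sequence of real vectors $\mathbf u$ *admissible* if $\|\mathbf u\|_2=O(1)$ and $\langle\mathbf u,\mathbf x\rangle\to0$, and write $U=\langle\mathbf a,\mathbf u\rangle$.

**Lemma 2.6** (Local limit). *Let $\mathbf u$ be admissible.*

*(a) $\sup_j\tau E[e^{|U|};N=j]=O(1)$.*

*(b) For every continuous $\varphi$ of polynomial growth and every sequence of even integers $j=o(\tau)$,*
$$\tau E[\varphi(U);N=j]=cE\varphi(U)+o(1).$$
*The same holds for $(N^{(i)},U^{(i)})$ along any sequence of indices $i$, with $j\equiv k_i\pmod 2$.*

*Proof.* For even $j$ and any $\mathbf w\in\mathbb C^d$,
$$\tau E[e^{\mathrm i\langle\mathbf a,\mathbf w\rangle};N=j]=\int_{-\tau/2}^{\tau/2}e^{-\mathrm i\pi tj/\tau}\prod_l\cos(\pi tk_l/\tau+w_l)\,dt. \tag{2.5}$$
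On this range $t\mathbf k/\tau$ stays within bounded distance of $t\mathbf x$, so (2.2) applies whenever $\|\mathbf w\|_2=O(1)$. Taking $\mathbf w=\pm\mathrm i\mathbf u$ and using Lemma 2.2 proves (a).

Now let $\mathbf w$ be a fixed real multiple of $\mathbf u$. We claim that for fixed $t$
$$\prod_l\cos(\pi tk_l/\tau+w_l)=e^{-\pi^2t^2/2}\prod_l\cos w_l+o(1).$$
Put $\epsilon=\|\mathbf k/\tau\|_\infty^{1/4}$, which tends to zero. There are $O(\epsilon^{-2})$ indices with $|w_l|>\epsilon$. Each of the corresponding factors is $\cos w_l+O(\epsilon^4)$, and together these indices contribute $o(1)$ to $\langle\mathbf w,\mathbf k/\tau\rangle$ and to $\|\mathbf k/\tau\|_2^2$. For the other indices use $\log\cos y=-y^2/2+O(y^4)$, together with $\langle\mathbf w,\mathbf k/\tau\rangle\to0$ and $\|\mathbf k/\tau\|_2\to1$. This proves the claim.

By (2.3), the integral (2.5) therefore equals $cEe^{\mathrm i\langle\mathbf a,\mathbf w\rangle}+o(1)$. Along any subsequence on which $U$ converges in law, the continuity theorem shows that the measures $\frac\tau cP(U\in\cdot\,,N=j)$ converge weakly to the same limit. Part (a) gives uniform integrability, and (b) follows. The argument is unchanged if one coordinate is deleted. $\square$

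Let $Q$ be the function of period two with $Q(y)=y(2-y)$ on $[0,2]$. It plays the role of the periodic terms in Esseen's lattice expansions [4].

**Proposition 2.7.** *For every admissible $\mathbf u$,*
$$\frac{\lambda(\mathbf k+\mathbf u)}{\|\mathbf k+\mathbf u\|_2}\ge c+\frac c{2\tau^2}\Big(EQ(U)-\frac12+o(1)\Big).$$

*Proof.* Put $\mathbf b=\mathbf k+\mathbf u$. Both $\mathbf b$ and $\mathbf k$ are within bounded distance of $\tau\mathbf x$, so
$$\|\mathbf b\|_2\sim\|\mathbf k\|_2\sim\tau,\qquad\|\mathbf b\|_4^4\sim\|\mathbf k\|_4^4\sim\omega^2\tau^2 .$$
Call $i$ good if $k_i\ne0$ and $|u_i|\le\tau^{-1/4}|k_i|$. The other indices contribute $O(\tau)$ to $\sum k_i^4$ and to $\sum k_i^2$, which is negligible. Writing $n=|k_i|$, we claim that uniformly over good $i$
$$\frac\tau c\,E\big(b_i^2-(N^{(i)}+U^{(i)})^2\big)_+\ge\frac23(n^3-n)+nEQ(U)-o(1)\,n^3. \tag{2.6}$$

The claim rests on the identity
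$$\sum_{j\equiv n\ (\mathrm{mod}\ 2)}\big(n^2-(j+y)^2\big)_+=\frac23(n^3-n)+nQ(y), \tag{2.7}$$
which is checked for $y\in[0,2]$ by summing over $j=-n,-n+2,\ldots,n-2$. It suffices to prove (2.6) along sequences of good indices for which $n$ is constant or tends to infinity.

If $n$ is constant, then $u_i\to0$. Apply Lemma 2.6(b) to each $j\equiv n$ with $|j|\le M$, sum, and let $M\to\infty$ using (2.7) and the tightness of $U$.

If $n\to\infty$, then $n=o(\tau)$ and $|b_i|\sim n$. Lemma 2.6(b) and Chebyshev's inequality give
$$\frac\tau cP\big(N^{(i)}=j,\ |U^{(i)}|\le M\big)\ge1-O(M^{-2})-o(1),$$
uniformly over $j\equiv n$ with $|j|\le n$. Hence the left side of (2.6) is at least $(\frac23-o(1))n^3$. This proves (2.6).

Now apply Theorem 2.1 to $\mathbf b/\|\mathbf b\|_2$, keeping only the good indices in the sum:
$$\frac{\lambda(\mathbf b)}{\|\mathbf b\|_2}\ge c+\frac c{2\tau^2}\Big(\frac23\omega^2-\frac23+EQ(U)-\frac12\omega^2+o(1)\Big).$$
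Since $\omega\ge1$, the proposition follows. $\square$

## 3. Proof of Theorem 1.2

If the theorem fails, there is a sequence of tie-free unit vectors with $\|\mathbf x\|_\infty\to0$ and
$$\|\mathbf v_{\mathbf x}\|_2\le c+o(\beta). \tag{3.1}$$
We may take it to be stable. Since $\lambda(\mathbf x)\le\|\mathbf v_{\mathbf x}\|_2$, Proposition 2.5 rules out $\omega=\infty$. We are thus in the setting of Section 2.2, and $\beta=O(\tau^{-2})$.

The plan is to test $\mathbf v_{\mathbf x}$ against vectors $\mathbf k+\mathbf u$ that define almost the same halfspace as $\mathbf x$ but lie further from the lattice. Let $\theta=\operatorname{sgn}\langle\mathbf a,\mathbf x\rangle$. Then
$$\langle\mathbf v_{\mathbf x},\mathbf k+\mathbf u\rangle=\lambda(\mathbf k+\mathbf u)-2E\big(\theta\cdot(N+U)\big)_- .$$
Combining this with (3.1), the Cauchy–Schwarz inequality and Proposition 2.7, we obtain for every admissible $\mathbf u$
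$$EQ(U)-L(\mathbf u)\le\frac12+o(1),\quad\text{where}\quad L(\mathbf u)=\frac{4\tau}cE\big(\theta\cdot(N+U)\big)_- . \tag{3.2}$$
Replacing $\|\mathbf k+\mathbf u\|_2$ by $\tau$ here is harmless, since (3.2) is trivial when $L(\mathbf u)\ge1$.

### 3.1 The shape of the perturbation

The following inequality is proved in Appendix B.

**Lemma 3.1.** *Let $d\ge2$, and suppose that $\|\boldsymbol\delta\|_2^2\ge1/2$ and $|\delta_i|+|\delta_j|\le1$ for all $i\ne j$. Then*
$$EQ(\langle\mathbf a,\boldsymbol\delta\rangle)\ge\frac12+\frac1{210}\Big(1-\prod_i\cos2\pi\delta_i\Big).$$

**Lemma 3.2.** *Along a subsequence, $\mathbf x$ is a positive multiple of $\mathbf k+\epsilon\mathbf s+\boldsymbol\eta$, where $\mathbf s\in\{-1,0,1\}^d$ has a fixed even number $m$ of nonzero entries and one of the following holds:*

*(i) $m=2$, $\ 0<\epsilon\le\frac12+o(1)$, $\ \|\boldsymbol\eta\|_2=o(\epsilon)$, and $\boldsymbol\eta$ is orthogonal to $\mathbf k$ and $\mathbf s$;*

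*(ii) $m\ge4$, $\ \epsilon=\frac12$, $\ \|\boldsymbol\eta\|_2=o(1)$, and $\boldsymbol\eta$ is orthogonal to $\mathbf x$.*

*Proof.* By Lemma 2.6(b), eventually $P(N=0)>0$. As $\mathbf x$ is tie-free, $\boldsymbol\delta\ne0$. After passing to a subsequence, one of two cases holds throughout.

*Case 1: $\|\boldsymbol\delta\|_2^2\le1/2$.* Take $\mathbf u=\mu\boldsymbol\delta$, with $\mu\ge1$ chosen so that $\|\mathbf u\|_2^2=1/2$. Then $\theta$ is the sign of $N+U/\mu$. So $\theta\cdot(N+U)<0$ is possible only if $N\ne0$ and $N+U$ has the sign opposite to that of $N$. Therefore
$$\big(\theta\cdot(N+U)\big)_-\le\sum_{j=2,4,\ldots}\Big((U-j)_+\mathbf 1_{\{N=-j\}}+(-U-j)_+\mathbf 1_{\{N=j\}}\Big).$$
Apply Lemma 2.6(b) to each term, using part (a) and $(|U|-j)_+\le e^{|U|-j}$ to dominate the sum. This gives
$$L(\mathbf u)\le4\sum_{j=2,4,\ldots}E(|U|-j)_++o(1).$$
On the other hand,
$$Q(y)=2|y|-y^2+4\sum_{j=2,4,\ldots}(|y|-j)_+ . \tag{3.3}$$
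Thus (3.2) yields $2E|U|-\frac12\le\frac12+o(1)$, that is, $\lambda(\boldsymbol\delta/\|\boldsymbol\delta\|_2)\le1/\sqrt2+o(1)$. By Lemma A.2,
$$\boldsymbol\delta=\epsilon'\mathbf s+o(\epsilon'),\qquad\mathbf s=\pm\mathbf e_i\pm\mathbf e_j\ \ (i\ne j),\qquad0<\epsilon'\le\tfrac12, \tag{3.4}$$
with the error measured in Euclidean norm.

*Case 2: $\|\boldsymbol\delta\|_2^2>1/2$.* Take $\mathbf u=\boldsymbol\delta$, so that $L(\mathbf u)=0$. By (3.2) and Lemma 3.1, $\prod_i\cos2\pi\delta_i\to1$. By (A.1), $\|2\boldsymbol\delta-\mathbf s\|_2\to0$ for a bounded nonzero integer vector $\mathbf s$, whose coordinate sum is even because the product is positive. By (2.4), eventually $|s_i|+|s_j|\le2$ for $i\ne j$.

The possibility $\mathbf s=\pm2\mathbf e_i$ would give $EQ(U)\to1$, contrary to (3.2). So $\mathbf s\in\{-1,0,1\}^d$, and along a subsequence it has a fixed even number $m$ of nonzero entries. If $m\ge4$, we obtain (ii) by letting $-\boldsymbol\eta$ be the component of $\mathbf k+\mathbf s/2$ orthogonal to $\mathbf x$. If $m=2$, then (3.4) holds with $\epsilon'=1/2$.

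It remains to deduce (i) from (3.4). Since $\langle\mathbf k/\tau,\mathbf s\rangle\to0$, the error in (3.4) can be written as $p\mathbf k/\tau+q\mathbf s+\boldsymbol\eta'$, where $\boldsymbol\eta'$ is orthogonal to $\mathbf k$ and $\mathbf s$, and $p$, $q$ and $\|\boldsymbol\eta'\|_2$ are all $o(\epsilon')$. Dividing $\tau\mathbf x=\mathbf k+\boldsymbol\delta$ by $1+p/\tau$ gives (i). $\square$

### 3.2 Breaking the remaining ties

Let $Z=\frac12\langle\mathbf a,\mathbf s\rangle$. This is a bounded integer variable which is even with probability $1/2$. The sequence $\mathbf s$ is admissible, so Lemma 2.6(b) shows that eventually $P(N=0,Z=0)>0$. As $\mathbf x$ is tie-free, $\boldsymbol\eta\ne0$.

In both cases of Lemma 3.2 the unit vector $\mathbf w=\boldsymbol\eta/\|\boldsymbol\eta\|_2$ is admissible. Let $R=\langle\mathbf a,\m\mathbf w\rangle$, fix $\rho\in(0,1)$, and take $\mathbf u=\frac12\mathbf s+\rho\mathbf w$. Then
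$$U=Z+\rho R\qquad\text{and}\qquad\theta=\operatorname{sgn}\big(N+2\epsilon Z+\|\boldsymbol\eta\|_2R\big).$$

We first bound $EQ(U)$ from below. For all real $y$ we have $Q(y)\ge2|y|-y^2$ and $Q(1+y)\ge1-y^2$, so
$$EQ(U)\ge\frac12+2\rho\,E[|R|;Z\text{ even}]-\rho^2 .$$
The indicator that $Z$ is even has the form $\frac12(1\pm\prod_{s_i\ne0}a_i)$. In case (ii) this gives $E[R^2;Z\text{ even}]=\frac12$. In case (i), with $\mathbf s$ supported on $\{i,j\}$, the same expectation equals $\frac12-s_is_jw_iw_j$, which is at least $\frac12$ because $\mathbf w\perp\mathbf s$. Since $ER^4\le3$, Hölder's inequality gives $E[|R|;Z\text{ even}]\ge24^{-1/2}>1/5$. Hence
$$EQ(U)\ge\frac12+\frac25\rho-\rho^2. \tag{3.5}$$

Next we bound $L(\mathbf u)$. Late in the sequence, $\theta$ equals the sign of $N+U$ on the event $\rho|R|<1$. Indeed, in case (i) we have $|Z|\le1$, and both signs are that of the first nonzero member of $(N,Z,R)$. In case (ii) both are that of the first nonzero member of $(N+Z,R)$.

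If the signs differ, then $\rho|R|\ge1$, and both $|N|$ and $|N+U|$ are at most $C\rho|R|$. Here and below the constants do not depend on $\rho$. On the event $N=j$ it follows that
$$\big(\theta\cdot(N+U)\big)_-\le\frac{C'\rho^3|R|^3}{1+j^2}.$$
Summing over $j$ and applying Lemma 2.6(a) to $\mathbf w$ gives $L(\mathbf u)\le C''\rho^3$.

Together with (3.2) and (3.5), this yields $\frac25\rho\le\rho^2+C''\rho^3$. That is false for small $\rho$, and Theorem 1.2 is proved. $\square$

## 4. Proof of Theorem 1.3

By symmetry we may take a tie-free unit vector with $x_1\ge\cdots\ge x_d\ge0$. Let $\mathbf k_m=\mathbf e_1+\cdots+\mathbf e_m$, and let $d_m$ be the distance from $\mathbf k_m$ to the line $\mathbb R\mathbf x$. In view of (1.3), the theorem follows from the next two lemmas. They are an explicit version of the dichotomy used above.

**Lemma 4.1** (Near a lattice direction). *If $d_m\le0.87$ for some even $m\in[2,d]$, then $\|\mathbf v_{\mathbf x}\|_2>\sqrt{3/5}$.*

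**Lemma 4.2** (Away from lattice directions). *If $d_m>0.87$ for every even $m\in[2,d]$, then $\lambda(\mathbf x)>\sqrt{3/5}$.*

### 4.1 Proving Lemma 4.1 by breaking ties

Write $\mathbf x=\cos\vartheta\,\mathbf k_m/\sqrt m+\sin\vartheta\,\mathbf w$, where $\mathbf w$ is a unit vector orthogonal to $\mathbf k_m$. Here $0<\vartheta<\pi/2$, because $\mathbf x$ is tie-free and $x_1>0$. Define $\phi\in[\vartheta,\pi/2)$ by $\sqrt m\sin\phi=0.87$. Put
$$N=\langle\mathbf a,\mathbf k_m\rangle,\qquad R=\langle\mathbf a,\mathbf w\rangle,\qquad p_m=P(N=0)=\binom m{m/2}2^{-m}.$$

For real $T$ with $N+T\ne0$, let $\ell=T\operatorname{sgn}N+|T|\mathbf 1_{\{N=0\}}$, with $\operatorname{sgn}0=0$. Then $|N+T|\ge|N|+\ell$ and $T\operatorname{sgn}(N+T)\ge\ell$. Hence
$$(N+\mu T)\operatorname{sgn}(N+T)\ge|N|+\mu\ell\qquad\text{for }\mu\ge1.$$
Take $T=\sqrt m\tan\vartheta\,R$ and $\mu=\tan\phi/\tan\vartheta$. We have $E|N|=mp_m$, and $E[R\operatorname{sgn}N]=0$ by symmetry. Taking expectations and applying the Cauchy–Schwarz inequality,
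$$\|\mathbf v_{\mathbf x}\|_2\ge p_m\Big(\sqrt m\cos\phi+E\big[|R|\,\big|\,N=0\big]\sin\phi\Big). \tag{4.1}$$

Given $N=0$, the first $m$ signs can be generated by choosing a uniform perfect matching of $\{1,\ldots,m\}$ and giving each pair opposite signs at random. Let $q=\sum_{i\le m}w_i^2$, and let $X$ be the sum of $(w_i-w_j)^2$ over the matched pairs. Then $0\le X\le2q$. Since $\sum_{i\le m}w_i=0$, we also have $EX=2q\nu$ with $\nu=m/(2m-2)$.

Apply Lemma A.2 conditionally on the matching, then use concavity in $X$, and finally concavity in $q\in[0,1]$:
$$E\big[|R|\,\big|\,N=0\big]\ge\frac{E\sqrt{X+1-q}}{\sqrt2}\ge\frac{\nu\sqrt{1+q}+(1-\nu)\sqrt{1-q}}{\sqrt2}\ge\kappa_m,$$
where $\kappa_m=\min\{\nu,1/\sqrt2\}$. So (4.1) gives
$$\|\mathbf v_{\mathbf x}\|_2\ge p_m\Big(\sqrt{m-0.7569}+\frac{0.87\,\kappa_m}{\sqrt m}\Big).$$

For $m=2,4,6,8$ the right side exceeds $0.7749$, $0.784$, $0.782$ and $0.783$, respectively. For $m\ge10$ the bracket is at least $\sqrt m$, because $\kappa_m\ge1/2$. The sequence $\sqrt m\,p_m$ increases along even $m$ and exceeds $0.778$ at $m=10$. All these values are larger than $\sqrt{3/5}=0.77459\ldots$ $\square$

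### 4.2 Proving Lemma 4.2 by smoothing

We replace the sign function by a band-limited function bounded by one. The kernel involved is that of Prawitz [15] and Vaaler [18], which was applied to Rademacher sums in [12]. We also need the following scalar inequality, proved in Appendix B.

**Lemma 4.3.** *For $z\ge0$ let*
$$I(z)=\frac2\pi\int_0^{\pi/2}\Big(\frac1{u^2}+\frac1{24}\Big)\cos u\,\big(1-e^{-zu^2}\big)\,du .$$
*Then $0.8106+I(z)>\sqrt{3/5}\,\sqrt{1+2z}$.*

Let $\chi(u)=\prod_i\cos(ux_i/x_1)$ be the characteristic function of $Y/x_1$, and define $z$ by $1+2z=x_1^{-2}$. The kernel $\Omega$ of Lemma A.3 is nonnegative and satisfies $\frac2\pi\int_0^{2\pi}\Omega(u)(1-\cos u)\,du=1$. That lemma therefore gives
$$\frac{\lambda(\mathbf x)}{x_1}\ge1+\frac2\pi\int_0^{2\pi}\Omega(u)\big(\cos u-\chi(u)\big)\,du. \tag{4.2}$$
We split the last term into three ranges.

On $[3\pi/2,2\pi]$ we have $\chi(u)\le\cos u$, so the contribution is nonnegative.

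On $[\pi/2,3\pi/2]$, the coordinates of $u\mathbf x/(\pi x_1)$ are decreasing and lie in $[0,3/2]$, and the first is at least $1/2$. So some $\mathbf k_m$ with $m\ge1$ is a nearest integer point. If $m$ is odd, then $\chi(u)\le0$. If $m$ is even, then (A.1) gives $\chi(u)\le e^{-\pi^2d_m^2/2}<0.024$. From $\Omega(u)+\Omega(2\pi-u)=1/(2-2\cos u)$ we obtain
$$\int_{\pi/2}^{3\pi/2}\Omega(u)\,du=\frac12,\qquad\int_{\pi/2}^{3\pi/2}\Omega(u)\cos u\,du=\frac12-\frac\pi4 .$$
This range thus contributes at least $0.976/\pi-1/2$.

On $(0,\pi/2]$, (A.1) gives $\chi(u)\le e^{-zu^2}\cos u$. Moreover,
$$\Omega(u)=\frac{1-(u-\sin u)/(2\pi)}{4\sin^2(u/2)}\ge\Big(\frac1{u^2}+\frac1{12}+\frac{u^2}{240}\Big)\Big(1-\frac{u^3}{12\pi}\Big)\ge\frac1{u^2}+\frac1{24}.$$
The last step uses $\frac u{12\pi}\le\frac1{24}$ and $\frac u{144\pi}+\frac{u^3}{2880\pi}\le\frac1{240}$. So this range contributes at least $I(z)$.

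Since $1/2+0.976/\pi>0.8106$, inequality (4.2) and Lemma 4.3 give $\lambda(\mathbf x)/x_1>\sqrt{3/5}/x_1$. This proves Lemma 4.2, and with it Theorem 1.3. $\square$

## Appendix A. Additional lemmas

We have used several times the elementary bound
$$|\cos\pi y|\le\exp\big(-\pi^2\operatorname{dist}(y,\mathbb Z)^2/2\big). \tag{A.1}$$

**Lemma A.1** (Mean central limit theorem, [7]). *For every unit vector $\mathbf x$ and every $1$-Lipschitz function $\varphi$,*
$$|E\varphi(\langle\mathbf a,\mathbf x\rangle)-E\varphi(g)|\le\|\mathbf x\|_3^3\le\|\mathbf x\|_\infty .$$

**Lemma A.2** (Robust Khintchine inequality, [3], refining [17]). *There is an absolute constant $c_1>0$ such that, for $d\ge2$, every unit vector $\mathbf w\in\mathbb R^d$ satisfies*
$$\lambda(\mathbf w)\ge\frac1{\sqrt2}+c_1\min\Big\|\mathbf w-\frac{\pm\mathbf e_i\pm\mathbf e_j}{\sqrt2}\Big\|_2,$$
*where the minimum is over all $i\ne j$ and all choices of signs.*

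**Lemma A.3** ([18]). *For every real $y$,*
$$|y|\ge\frac2\pi\int_0^{2\pi}\Omega(u)(1-\cos yu)\,du\quad\text{where}\quad\Omega(u)=\frac{2\pi-u+\sin u}{4\pi(1-\cos u)} .$$

Indeed, Lemma 5 and Theorem 6 of [18] show that
$$H(y)=\frac1\pi\int_0^{2\pi}\Big[\Big(1-\frac u{2\pi}\Big)\cot\frac u2+\frac1\pi\Big]\sin yu\,du$$
satisfies $|H(y)|\le1$. The bracket vanishes at $2\pi$ and has derivative $-2\Omega$. Integration by parts identifies the right side in the lemma with $yH(y)$.

## Appendix B. Additional proofs

*Proof of Lemma 3.1.* We first show that
$$Q(y)\ge\frac{1-\cos\pi y}2+\frac{1-\cos2\pi y}{14}. \tag{B.1}$$
By periodicity and symmetry, let $y\in[0,1]$ and put $s=\cos(\pi y/2)$. Then (B.1) is equivalent to
$$\Big(\frac{2\arcsin s}{\pi s}\Big)^2\le\frac37+\frac47s^2 .$$
The left side is a power series in $s^2$ with nonnegative coefficients, so it is convex in $s^2$. The inequality holds at $s=0$, since $4/\pi^2<3/7$, and at $s=1$. This proves (B.1).

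Let $A=\prod_i\cos\pi\delta_i$ and $B=\prod_i\cos2\pi\delta_i$. By (B.1),
$$EQ(\langle\mathbf a,\boldsymbol\delta\rangle)\ge\frac12-\frac A2+\frac{1-B}{14},$$
so it suffices to prove $A\le\frac2{15}(1-B)$. We may assume that all $\delta_i\ge0$. If some $\delta_i\ge1/2$, then $\delta_i\le1$ and all other coordinates are at most $1/2$, so $A\le0$.

Assume then that all $\delta_i<1/2$, and put $\rho=\operatorname{dist}(2\boldsymbol\delta,\mathbb Z^d)$. By (A.1),
$$A\le e^{-\pi^2/4}<0.085\qquad\text{and}\qquad B\le e^{-\pi^2\rho^2/2}.$$
If $\rho\ge1/2$, then $1-B>0.708$ and we are done.

If $\rho<1/2$, concavity gives $1-B\ge2.83\rho^2$, so it suffices to prove $A\le0.377\rho^2$. Write $2\boldsymbol\delta=\mathbf s-\boldsymbol\eta$, with $\|\boldsymbol\eta\|_2=\rho$ and $\mathbf s$ the indicator vector of a set $S$. Then $\eta_i>0$ for $i\in S$, and
$$2\le\|2\boldsymbol\delta\|_2^2=|S|-2\sum_{i\in S}\eta_i+\rho^2,\qquad A\le\prod_{i\in S}\sin\frac{\pi\eta_i}2 .$$
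Hence $|S|\ge2$. If $|S|=2$, then $\sum_{i\in S}\eta_i\le\rho^2/2$, and so $A\le\pi^2\rho^4/64$. If $|S|\ge3$, keeping three factors gives $A\le(\pi/2)^3(\rho^2/3)^{3/2}\le0.374\rho^2$. Both bounds suffice. $\square$

*Proof of Lemma 4.3.* Let $\Delta(z)=0.8106+I(z)-\sqrt{3/5}\sqrt{1+2z}$. Let $F(u)=(1+u^2/24)\cos u$ on $[0,\pi/2]$, and $F(u)=0$ for larger $u$. Then
$$\Delta'(z)=\frac2\pi\int_0^\infty q(u)e^{-zu^2}\,du\quad\text{where}\quad q(u)=F(u)-\frac{\sqrt{3/5}}c\,e^{-u^2/2}.$$
On $(0,\pi/2)$ the logarithmic derivative of $F(u)e^{u^2/2}$ is
$$u\Big(\frac1{12+u^2/2}+1-\frac{\tan u}u\Big),$$
and the bracket is decreasing. So $F(u)e^{u^2/2}$ first increases from $1$ and then decreases to $0$. As $\sqrt{3/5}<c$, the function $q$ changes sign exactly once, from positive to negative, at a point $u_0$. Since $q(1)<0$, we have $u_0<1$. Because $q(u)(u_0^2-u^2)\ge0$, differentiation shows that
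$$z\mapsto e^{zu_0^2}\Delta'(z)\quad\text{is increasing.} \tag{B.2}$$

It remains to evaluate two integrals at $z=1$. At the nodes $u=j\pi/16$ the integrands take the following values, to within $2\cdot10^{-5}$.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $F(u)(1-e^{-u^2})/u^2$ | 1 | .96366 | .86167 | .71271 | .54128 | .37088 | .21887 | .09456 | 0 |
| $F(u)e^{-u^2}$ | 1 | .94521 | .79694 | .59620 | .39139 | .22042 | .10104 | .03182 | 0 |

Each integrand is $1+u^2/24$ times a mixture of the characteristic functions of $a_1+\sqrt{2t}\,g$ with $0\le t\le1$. These variables have second moment at most $3$ and fourth moment at most $25$. By Leibniz's rule, the fourth derivatives of the integrands are therefore bounded by $34$ on $[0,\pi/2]$. Simpson's rule with its standard error bound gives
$$|I(1)-0.53378|<0.0003,\qquad|I'(1)-0.44806|<0.0003 .$$
Hence $\Delta(1)>0.0024$ and $0<\Delta'(1)<0.0012$.

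By (B.2), $\Delta$ is increasing on $[1,\infty)$, and $\Delta'(z)\le0.0012\,e^{1-z}$ on $[0,1]$. Thus $\Delta(z)>0.0024-0.0012(e-1)>0$ for all $z\ge0$. $\square$
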